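\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\theenumi)}

\title{The genus and crosscap number of Hamming graphs of even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The genus and the crosscap number of a graph are the least genera of an orientable and of a nonorientable surface in which it can be embedded. We study these invariants for the Hamming graphs $H(d,n)$ with $d\ge2$ and even $n\ge4$. We show that the crosscap number is $2-n^d+\frac14dn^{d-1}\lceil n(2n-1)/3\rceil$, with the single exception of $H(2,4)$. The genus is half of this number for all $d\ge24$, and for all $d\ge2$ if $n\ge6$ and $n\not\equiv10\pmod{12}$.
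\end{abstract}

\section{Introduction}

A \emph{tiling} of a finite connected simple graph $X$ is a collection of closed walks, its \emph{faces}, which between them traverse every edge twice. Each traversal is a \emph{side}, and two consecutive sides of a face form a \emph{corner}. The corners at a vertex link its edges into one or more cycles, which we call \emph{sheets}. If every vertex has just one sheet then the tiling is a \emph{map}: attaching a disc to each face gives a 2-cell embedding of $X$ in a closed surface, and all 2-cell embeddings arise in this way.

A tiling is \emph{oriented} if its faces are directed so that every arc (directed edge) is used once, and a map is orientable if and only if it can be oriented. The \emph{Euler genus} of a map is $2-\chi$, where $\chi$ is its Euler characteristic. The \emph{genus} $\gamma(X)$ and the \emph{crosscap number} $\tilde\gamma(X)$ are the least genera of an orientable and of a nonorientable surface containing $X$. Both $2\gamma(X)$ and $\tilde\gamma(X)$ are bounded below by the least Euler genus of a map of $X$, and $\tilde\gamma(X)\le2\gamma(X)+1$. We refer to~\cite{GT,R74} for this background.

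The \emph{Hamming graph} $H(d,n)$ is the cartesian product of $d$ copies of $K_n$. Fixing all coordinates but one gives a complete subgraph, called a \emph{line}; there are $dn^{d-1}$ lines.

Two families of Hamming graphs are classical in this subject. The case $d=1$ is the Map Colour Theorem of Ringel and Youngs~\cite{R74}. The genus of the cube $H(d,2)$ was found by Ringel~\cite{R55a} and by Beineke and Harary~\cite{BH}, and its crosscap number by Jungerman~\cite{Ju}. White~\cite{Wh}, Pisanski~\cite{P80} and more recently Galea and Gauci~\cite{GG} have dealt with many other products of bipartite graphs, by constructing quadrangulations.

Much less is known when the factors contain triangles. The genus of the prism $K_n\square K_2$, studied by Ringel~\cite{R77} in 1977, was settled only in 2023, by Sun~\cite{S23}. The equality $\gamma(H(3,3))=7$ combines the results of~\cite{MPSW} and~\cite{BS}, and Kotrb\v c\'\i k and Pisanski~\cite{KP} have given bounds for $\gamma(H(d,3))$. We know of no earlier formula for an infinite family of graphs $H(d,n)$ with $d\ge2$ and $n\ge4$. Here we treat all even $n$. Put
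$$t=\left\lfloor\frac{n(n-2)}3\right\rfloor\qquad\mbox{and}\qquad
\eps(d,n)=2-n^d+\frac{dn^{d-1}}4\left\lceil\frac{n(2n-1)}3\right\rceil.$$

\begin{theorem}\label{main}
Let $n\ge4$ be even, and let $d\ge2$.
\begin{enumerate}
\item $\tilde\gamma(H(d,n))=\eps(d,n)$, except that $\tilde\gamma(H(2,4))=7=\eps(2,4)+1$.
\item If $n\ge6$ and $n\not\equiv10\pmod{12}$ then $\gamma(H(d,n))=\eps(d,n)/2$.
\item If $n=4$ or $n\equiv10\pmod{12}$, and if $d\ge24$, then $\gamma(H(d,n))=\eps(d,n)/2$.
\end{enumerate}
\end{theorem}

For instance, the rook's graph $H(2,8)$ of the chessboard has genus $49$ and crosscap number $98$. We do not know whether the condition on $d$ in~(3) is needed, and we do not obtain exact values for odd $n$. These cases are covered only by the following estimate.

\begin{theorem}\label{all}
For all $d\ge2$ and $n\ge3$, both $2\gamma(H(d,n))$ and $\tilde\gamma(H(d,n))$ lie between $\eps(d,n)$ and $\eps(d,n)+Cdn^{d-1}$, where $C$ is an absolute constant.
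\end{theorem}

Call a map of $H(d,n)$ \emph{extremal} if every line contains $t$ triangular faces and all other faces are quadrilaterals. Section~2 supplies the maps of complete graphs which we will place on the lines, and in Section~3 we assemble them into extremal maps. In Section~4 we show that extremal maps have the least possible Euler genus, and deduce both theorems.

\section{Construction of frames on complete graphs}

A \emph{patchwork} in a tiling is a set $F$ of faces which are cycles of even length, and which contain each vertex exactly once. We divide their sides alternately into two perfect matchings $A(F)$ and $B(F)$. A \emph{frame} is a tiling with some distinguished patchworks, no two sharing a face, such that every sheet contains exactly one corner of a distinguished face.

A frame is \emph{oriented} if the tiling is oriented and the vertices have signs $\pm$ which alternate around every distinguished face. In this case we always let $A(F)$ consist of the sides running from $+$ to $-$. Reversing all faces, while keeping the signs, then transposes $A(F)$ and $B(F)$.

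For even $n\ge4$, a \emph{basic frame of order $n$} is a map with one distinguished patchwork, all other faces being triangles, whose graph is $K_n$ if $n\equiv0$ or $2\pmod 6$, and is $K_n$ minus an edge $qr$ if $n\equiv4\pmod6$. Counting sides shows that it has $t$ triangles. If it is orientable then it can be made into an oriented frame.

We will use the following known embeddings. For (a) see~\cite{R74}, and for (b) see~\cite{R55b,R74}, or~\cite{S26} for a recent treatment. Part~(c) is due to Sun~\cite{S21}.

\begin{prop}\label{known}
{\rm (a)} If $N\equiv3$ or $7\pmod{12}$ then $K_N$ triangulates an orientable surface.

{\rm (b)} Let $N\ge9$. Then $K_N$ triangulates a nonorientable surface if $N\not\equiv2\pmod3$, and $K_N$ minus an edge does so if $N\equiv2\pmod3$.

{\rm (c)} If $N\equiv11\pmod{12}$ then $K_N$ has an orientable map in which one face is a $5$-cycle and all the others are triangles.
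\end{prop}

\begin{corollary}\label{easy}
There is a nonorientable basic frame of each even order $n\ge8$, and an orientable one if $n=4$, or if $n\ge6$ and $n\equiv2$ or $6\pmod{12}$. In each case the patchwork is a single face.
\end{corollary}

\begin{proof}
Delete a vertex of valency $n$ from a triangulation in (a) or (b) with $N=n+1$. For $n=4$, take a $4$-cycle $(q,a,r,b)$ with the chord $ab$ on the sphere.
\end{proof}

For $n\equiv0$ or $8\pmod{12}$, orientable basic frames appear in Jungerman's thesis, as reported in~\cite{HS}; see also~\cite{S24}. We need them for every such $n$, so we give a direct construction. It uses the theorems of Baker~\cite{Ba} and of Linek and Jiang~\cite{LJ} on extended Skolem sequences, in the following form.

\begin{prop}\label{skolem}
Say that $(s,j)$ is \emph{of the first kind} if $j$ is odd and $s\equiv0$ or $1\pmod4$, or if $j$ is even and $s\equiv2$ or $3\pmod4$. The following sets can be partitioned into triples $\{a,b,a+b\}$:

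{\rm (a)} $\{1,\ldots,3s+1\}\setminus\{s+j\}$, if $1\le j\le2s+1$ and $(s,j)$ is of the first kind;

{\rm (b)} $\{1,\ldots,3s+2\}\setminus\{s+j,3s+1\}$, if $s\ge2$, $1\le j\le2s$ and $(s,j)$ is not of the first kind.
\end{prop}

In an oriented tiling, the \emph{rotation} at a vertex $v$ is the permutation of its neighbours which sends $w$ to $u$ whenever $(\ldots,u,v,w,\ldots)$ is a face. Its cycles are the sheets at $v$.

\begin{lemma}\label{twolevel}
If $n\equiv0$ or $8\pmod{12}$ there is an orientable basic frame of order $n$.
\end{lemma}

\begin{proof}
Write $n=4k$. Let $v=k-1$ if $k\equiv1$ or $2\pmod4$, and $v=k-2$ otherwise. Then $\{1,\ldots,k-1\}\setminus\{v,2k/3\}$ can be partitioned into triples $\{a,b,a+b\}$. Indeed, this set is empty for $k\le3$, and otherwise Proposition~\ref{skolem} applies, with $j=2s+1$ or $2s$ if $k=3s+2$, and with $j=s+2$ if $k=3s+3$. We regard each triple as a zero-sum triple $(a,b,-a-b)$ in $\Z_{2k}$.

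Take a lower level of vertices $x$ and an upper level of vertices $x'$, where $x\in\Z_{2k}$. List $\Z_{2k}$ cyclically as
$$(c_0,c_1,\ldots,c_{2k-1})=(0,1,-1,2,-2,\ldots,k),$$
and put $\delta_j=c_j-c_{j-1}$. Then $\delta_0=\delta_k=k$, and $\delta_j=-\delta_{2k-j}=(-1)^{j+1}j$ for $0<j<k$. In each of the pairs $\{0,k\}$ and $\{j,2k-j\}$ we will declare one index to be lower and the other upper. For all $x$ take the triangles
$$(x,\;x+\delta_j,\;(x+c_j)')\quad(j\mbox{ lower}),\qquad
(x',\;(x+\delta_j)',\;x-c_{j-1})\quad(j\mbox{ upper}).$$
These use every arc between the levels once. For each $u\ne0$ such that the arcs of difference $u$ in a level are still unused, add as faces the \emph{$u$-circuits} $(x,x+u,x+2u,\ldots)$ in that level.

The rotation at $0$ is $(c_0',\ldots,c_{2k-1}')$, with $-\delta_j,\delta_j$ inserted between $c_{j-1}'$ and $c_j'$ for each lower $j$; this is a single entry if $\delta_j=k$. The rotation at $0'$ is $(-c_{2k-1},\ldots,-c_0)$, with $(-\delta_j)',\delta_j'$ inserted between $-c_j$ and $-c_{j-1}$ for each upper $j$. We therefore have an oriented map of $K_n$, invariant under translations.

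If $u_1+u_2+u_3=0$, and the $u_1$-, $u_2$- and $u_3$-circuits of a level are faces, we can \emph{trade} them for the triangles $(x,x+u_1,x+u_1+u_2)$, or else for the triangles $(x,x+u_2,x+u_1+u_2)$. The two choices multiply each rotation in that level by mutually inverse $3$-cycles. Hence if the three corners involved lie in one sheet, one choice keeps it as one sheet. If they lie in three different sheets, either choice merges them.

Suppose that $k\not\equiv1\pmod4$. Choose the lower indices so that their differences $\delta_j$ include the members of all the zero-sum triples, and make the corresponding trades in both levels, keeping one sheet at each vertex. The $\pm2k/3$-circuits, if present, are already triangles. The remaining faces are the $\pm v$-circuits. They have length $k$ if $4$ divides $k$, and $2k$ otherwise, so they form a patchwork.

Now suppose that $k\equiv1\pmod4$. Multiply the zero-sum triples by the unit $k-2$. Since $(k-2)v=2$ in $\Z_{2k}$, they now cover $\{1,\ldots,k-1\}\setminus\{2,2k/3\}$ once, up to sign. Also reverse the order of $c_{k-2},c_{k-1},c_k,c_{k+1}$. This adds $k$ to each of these terms, so the only differences to change are $\delta_{k-2}$ and $\delta_{k+2}$, which become $-2$ and $2$. Declare $2$ and $k+2$ to be lower, and $k-2$ and $2k-2$ to be upper.

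Each level now has no $\pm2$-circuits, but has both the $(k-2)$- and the $(2-k)$-circuits. The vertex $0$ has three sheets: one is $(k-2,2-k)$, the second contains the entries inserted for $2<j<k+2$, and the third contains those inserted for $j<2$ or $j>k+2$.

Consider the triple containing $\pm(k-2)$, and let its other members be $\pm a$ and $\pm b$, with $0<a<b<k$. Then $a$ and $b$ have opposite parities, $b>2$ and $a<k-2$. Either $(a,b)=(1,k-1)$, in which case we declare $1$ and $k-1$ to be lower, or $a+b=k\pm2$, in which case we declare $b$ and $2k-a$ to be lower. In both cases the two differences $\delta_j$ have sum $\pm(k-2)$, and exactly one of the two indices lies between $2$ and $k+2$. The corresponding trade therefore merges the three sheets. The same holds in the upper level, with $j$ replaced by $2k-j$. We treat the other triples as before, and are left with a patchwork of two faces of length $2k$.
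\end{proof}

The next construction starts from a version of the index~$3$ embedding in~\cite[\S9.2]{R74}, whose triangles have the form familiar from Bose's triple systems.

\begin{lemma}\label{bose}
If $n\equiv4\pmod{12}$ and $n\ge16$, there is an orientable basic frame of order $n$ whose patchwork is a single face, on which $q$ and $r$ are at odd distance.
\end{lemma}

\begin{proof}
Write $n=3m+1$, so that $m\equiv1\pmod4$, and take vertices $a_x,b_x,c_x$ for $x\in\Z_m$. For all $x$, and for $j=2,4,\ldots,m-1$, take the triangles
$$\begin{array}{lll}
(a_{x-j},a_{x+j},b_x),&(b_{x-j},b_{x+j},a_{x+1}),&(c_{x-j},c_{x+j},a_{x+1}),\\
(a_{x+j},a_{x-j},c_{x-1}),&(b_{x+j},b_{x-j},c_x),&(c_{x+j},c_{x-j},b_{x-1}).
\end{array}$$
Add the two Hamilton cycles
$$U=(\ldots,a_x,b_{x-1},c_x,a_{x+1},\ldots),\qquad W=(\ldots,c_x,b_x,a_x,c_{x-1},\ldots).$$
Write $R_j$ for the sequence $c_j,b_{2j},a_{j+1}$, and $S_j$ for $a_{1-j},b_{-2j},c_{-j}$. With the brackets repeated for $j=2,4,\ldots,m-1$, the rotations are
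\begin{align*}
a_0:&\quad(c_{-1},\,b_0,\,[b_{-j},a_{-2j},c_{-j-1},c_{j-1},a_{2j},b_j]),\\
b_0:&\quad(c_0,\,R_2,S_4,R_6,\ldots,S_{m-1},\,a_1,\,S_2,R_4,S_6,\ldots,R_{m-1}),\\
c_0:&\quad(a_1,\,b_{-1},\,[b_{j-1},c_{2j},a_{j+1},a_{1-j},c_{-2j},b_{-j-1}]),
\end{align*}
so this is an oriented map of $K_{3m}$.

Place a new vertex $\infty$ in $U$, joined to all the others. Delete the edge $a_1c_0$, so that $W$ passes through $\infty$. The edge $b_1b_{-1}$ lies on triangles with third vertices $a_1$ and $c_0$, so we can replace it with $a_1c_0$. The missing edge is now $b_1b_{-1}$, and $W$ contains the path $b_1,a_1,\infty,c_0,b_0,a_0,c_{-1},b_{-1}$ of length $7$.
\end{proof}

\section{Construction of extremal Hamming maps}

If $e$ and $f$ are edges of different factors of a cartesian product, then each choice of the remaining coordinates gives a $4$-cycle, which we denote by $e\times f$. Our first lemma is a form of the surgery introduced by White~\cite{Wh} and Pisanski~\cite{P80}.

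\begin{lemma}\label{ring}
Suppose that we have frames on $X_1,\ldots,X_k$, where $k\ge2$, and that all their distinguished patchworks are arranged in a cyclic sequence $(F_i)$, with consecutive terms on different factors. Then $X_1\square\cdots\square X_k$ has a map whose faces are the copies of the undistinguished faces, together with all quadrilaterals $e\times f$ where $e\in B(F_i)$ and $f\in A(F_{i+1})$.

If the frames are oriented, give each vertex the product of the signs of its coordinates. Then the map can be oriented, with all copies of sides in each $A(F_i)$ running from $+$ to $-$.
\end{lemma}

\begin{proof}
Place the given tiling on every copy of every factor. We are replacing the distinguished faces with quadrilaterals, and these use each of the released sides once, since $A(F_i)$ and $B(F_i)$ are perfect matchings. At any vertex, removing the corner of $F_i$ turns its sheet into a path from $A(F_i)$ to $B(F_i)$. The new corners join these paths into a single cycle.

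In the oriented case, reverse the tiling on a copy of a factor whenever the signs of the fixed coordinates have product $-$. Then all $A$-sides run from $+$ to $-$ and all $B$-sides from $-$ to $+$, so every new face is a directed cycle.
\end{proof}

The triangles of a nonorientable basic frame cover a M\"obius band which avoids the vertices. Any map having them as faces is therefore nonorientable.

\begin{corollary}\label{zerotwo}
If $n\ge6$, $n\equiv0$ or $2\pmod6$ and $d\ge2$, then $H(d,n)$ has both orientable and nonorientable extremal maps.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{ring} to $d$ copies of a basic frame from Corollary~\ref{easy} or Lemma~\ref{twolevel}. This leaves only the nonorientable case with $n=6$.

For this, start with the oriented map. Choose a line $L$ in the first direction, and let $L'$ and $L''$ be the parallel lines joined to it by $A(F_2)$ and by $B(F_d)$; these are distinct. Let $\tau$ transpose the ends of one edge of $A(F_1)$. Apply $\tau$ to the first coordinate in the triangles of $L$ and $L'$, and in the quadrilaterals of $B(F_1)\times A(F_2)$ between them. Since $\tau$ preserves $A(F_1)$, the result is again an extremal map.

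In any orientation of it, the triangles of $L''$ force the three quadrilaterals between $L''$ and $L$ to traverse the edges of $A(F_1)$ in $L$ all from $+$ to $-$, or all from $-$ to $+$. The triangles of $L$ now traverse one of these edges in the opposite sense to the other two, so no orientation exists.
\end{proof}

When $n\equiv4\pmod6$ we must also restore the missing edges.

\begin{lemma}\label{tubes}
Let $n\equiv4\pmod6$ and $d\ge2$, with $(d,n)\ne(2,4)$. Then $H(d,n)$ has a nonorientable extremal map. If $n\equiv4\pmod{12}$ and $n\ge16$ it also has an orientable one.
\end{lemma}

\begin{proof}
We use a basic frame from Corollary~\ref{easy} for the first assertion, and from Lemma~\ref{bose} for the second.

First let $d\ge3$, and apply Lemma~\ref{ring} to $d$ copies of this frame. For each $i\in\Z_d$, the faces in $B(F_{i+1})\times A(F_{i+2})$ partition the vertices, and the $i$-th coordinate is constant on each of them. Pair each such face having $x_i=q$ with the parallel face having $x_i=r$, and replace the pair with a tube of four quadrilaterals. No face is used twice, and every missing edge is added once, so we obtain an extremal map.

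Suppose that the frame is oriented. Two paired faces are directed oppositely or alike as $q$ and $r$ have opposite or equal signs, and the new map is accordingly orientable or nonorientable. The former holds for Lemma~\ref{bose}, and the latter for $n=4$.

Now let $d=2$ and $n=2h\ge10$. For $x\in\Z_h$ define subsets $\mu_x=\{2x,2x+1\}$ and $\beta_x=\{2x+1,2x+2\}$ of $\Z_n$. Let $\ell$ be the length of a path from $q$ to $r$ along the distinguished face $W$. We take the shorter path, unless it has odd length $h-1$, when we take the longer. We can label the frame with $\Z_n$ so that its missing edge is $\mu_0$, and $W$ is as follows:
$$\begin{array}{lll}
\ell&W&S\\ \hline
2j\ne h&(1,2,\ldots,2j,\,0,\,n-1,\ldots,2j+1)&\{0,j\}\\
2j-2=h&(1,2,\,5,\ldots,2j,\,0,\,n-1,\ldots,2j+1,\,3,4)&\{0,1,2,j\}\\
2j-1&(0,\,3,\ldots,2j,\,1,2,\,2j+1,\ldots,n-1)&\{0,1,j\}
\end{array}$$
In each case $W$ consists of all the edges $\beta_x$, the edges $\mu_x$ for $x\notin S$, and a perfect matching $\nu$ of $\bigcup_{x\in S}\mu_x$. Since $h\ge5$, and $h\ge8$ if $h$ is even, we have $S\cap-S=\{0\}$ in $\Z_h$.

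On each line whose fixed coordinate is in $\mu_x$, place the triangles of the frame, translated by $2x$. Add the quadrilaterals
\begin{itemize}
\item[(i)] $\beta_x\times\beta_y$ and $\mu_x\times\mu_x$, for all $x$ and $y$;
\item[(ii)] $\mu_x\times\mu_y$, for $y-x\notin S\cup-S$;
\item[(iii)] $\mu_x\times(e+2x)$ and $(e+2x)\times\mu_x$, for all $x$ and all $e\in\nu$.
\end{itemize}
In such a line they use each edge of $W+2x$ once and the missing edge $\mu_x$ twice, so we have a tiling.

At any vertex the triangles of its two lines give two paths of corners, and a face $\beta\times\beta$ joins one end of each. If the vertex is in $\mu_x\times\mu_y$ with $x\ne y$, the other ends are joined by a face of type (ii) or (iii). If $x=y$ they are joined, across the two missing edges, by faces of types (iii), (i) and (iii). Thus the tiling is an extremal map.

Finally, suppose that the frame is orientable and $\ell$ is odd, so that the labels alternate in parity around $W$. Give $(u,v)$ the sign $(-1)^{u+v}$. Direct the faces of type (i) so that their sides in the first direction run from $+$ to $-$, and those of types (ii) and (iii) in the opposite way. In each line their sides form a directed copy of $W$ together with both arcs of the missing edge, so the triangles can be directed to complete an orientation.
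\end{proof}

The graph $H(2,4)$ has an orientable extremal map. Writing $xy$ for $(x,y)\in\Z_4^2$, its faces are the distinct translates by multiples of $(1,1)$ of
\begin{equation}\label{h24}
\begin{array}{c}
(00,02,03),\quad(02,01,03),\quad(00,10,20),\quad(20,10,30),\\
(00,01,11,10),\quad(01,02,12,11),\\
(02,00,20,22),\quad(03,01,21,23).
\end{array}
\end{equation}

We now turn to part~(3) of Theorem~\ref{main}, where we have no suitable basic frame. We will construct a frame on $H(4,n)$ instead, from a less regular arrangement of triangles in $K_n$.

Let $P$ be a set of arc-disjoint directed triangles in $K_n$ whose corners link the edges at each vertex into paths, called \emph{fans}. An edge on no triangle is a fan by itself. Call the arcs not used by $P$ \emph{free}. Each fan has a free arc entering its vertex at one end, and a free arc leaving it at the other. If $M$ is a perfect matching of free arcs, then one fan at each vertex is bounded by an arc of $M$; we call it \emph{principal}.

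\begin{lemma}\label{piece}
If $n=4$ or $n\equiv10\pmod{12}$, there are such sets $P$ and $M$, with $|P|=t$, and a permutation $\theta$ of order $2$ of the vertices, with the following properties.

{\rm (a)} The free arcs outside $M$ form a bipartite multigraph $N$ of maximum valency $3$.

{\rm (b)} There are $e,e'\in N$ such that each non-principal fan contains exactly one of their four ends. The permutation $\theta$ transposes the underlying edges of $e$ and $e'$, matching ends in principal fans with ends in non-principal fans.

{\rm (c)} The vertices can be identified with the elements of a group $D$ so that $vu^{-1}$ is an involution for every edge $uv$ of $N$ or $\theta N$.
\end{lemma}

\begin{proof}
For $n=4$ take the two triangles in Corollary~\ref{easy}. Let $M=\{qa,rb\}$, let $e$ be one of the two arcs on $qr$, and let $e'=qb$, $\theta=(r\;b)$ and $D=\Z_2^2$.

Otherwise take the map of $K_{n+1}$ in Proposition~\ref{known}(c), with pentagon $(z,p,q,r,s)$, and let $P$ consist of the triangles avoiding $z$. The free arcs lie on $pq$, $qr$ and $rs$, and on the Hamilton path between $p$ and $s$ given by the rotation at $z$. There are $n+2$ of them, so $|P|=t$. The vertices $q$ and $r$ have two fans, each bounded by one arc of the path and one of the pentagon, and all other vertices have one. Let $M$ consist of alternate arcs of the path, including the first and the last. Let $qq^*$ and $rr^*$ be the arcs of the path at $q$ and $r$ which are not in $M$; they bound the two non-principal fans.

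If $q^*\ne r$ then $N$ consists of isolated edges and a tree with colour classes $\{q,s,r^*\}$ and $\{p,r,q^*\}$. Take $e=qq^*$, $e'=r^*r$ and $\theta=(q\;r^*)(q^*\;r)$.

If $q^*=r$ then $N$ consists of isolated edges and the path $pqrs$ with its middle edge doubled. Take $e=qq^*$, let $e'=uu'$ be an isolated edge, with $u$ coloured like $q$, and take $\theta=(q\;u)(r\;u')$.

In both cases $N$ has two colour classes of size $n/2$, each preserved by $\theta$. Identify them with the rotations and the reflections in a dihedral group $D$ of order $n$.
\end{proof}

\begin{lemma}\label{four}
If $n=4$ or $n\equiv10\pmod{12}$ then $H(4,n)$ has an oriented frame with two distinguished patchworks, whose other faces are quadrilaterals and $t$ triangles in each line.
\end{lemma}

\begin{proof}
Take the vertex set to be $D^4$, and let $\phi(x)=x_1x_2x_3x_4$. Then $\phi$ maps each line bijectively onto $D$. On the lines in the four directions, place the inverse images of $P$, $\overline P$, $\theta P$ and $\theta\overline P$ respectively, where the bar denotes reversal.

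Suppose that we pair a free arc $u\to v$ of one of these four sets with a free arc $v\to u$ of another. Their inverse images form disjoint directed cycles of even length, alternating between the two directions and covering $\phi^{-1}\{u,v\}$. If $vu^{-1}$ is an involution then these are $4$-cycles. To see this, write $\phi=axbyc$, where $x$ and $y$ are the two varying coordinates. If $axbyc=u$ and $ax'byc=axby'c=v$, then
$$ax'by'c=(ax'byc)(axbyc)^{-1}(axby'c)=vu^{-1}v=u.$$

First pair every free arc of $P$ with its reverse in $\overline P$, and do the same for $\theta P$ and $\theta\overline P$. Taking the resulting cycles as faces gives an oriented tiling, in which each sheet consists of a fan and its reverse. By~(c), the faces arising from $N$ and $\theta N$ are quadrilaterals. Those arising from $M$ and $\theta M$ form two patchworks, which we distinguish. They have one corner in each sheet formed by principal fans, and none in the other sheets.

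Now $e$ and $\theta e'$ lie on the same edge. Change the pairing of these two arcs and their reverses, so that each arc from $P$ or $\overline P$ is paired with the oppositely directed arc from $\theta P$ or $\theta\overline P$. Do the same for $e'$ and $\theta e$. The new faces are again quadrilaterals. By~(b), the effect is to merge every non-principal sheet with exactly one principal sheet, so we have a frame.

Finally, $M\cup\theta M$ is a union of two matchings, so it is bipartite. Composing a $2$-colouring of it with $\phi$ provides the signs.
\end{proof}

We add the last few factors by colouring their free arcs and varying the embedding from layer to layer. For related constructions of quadrangulations see~\cite{P92}.

\begin{lemma}\label{large}
If $n=4$ or $n\equiv10\pmod{12}$, and $d\ge24$, then $H(d,n)$ has an orientable extremal map.
\end{lemma}

\begin{proof}
Write $d=4k+j$ with $k\ge6$ and $0\le j\le3$. Let $Y=X_1\square\cdots\square X_k$, where each $X_i$ is a copy of $H(4,n)$ with the frame of Lemma~\ref{four} and patchworks $F_i,F_i'$. If $j=0$, apply Lemma~\ref{ring} to the sequence $F_1,\ldots,F_k,F_1',\ldots,F_k'$.

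Otherwise let $G=H(j,n)$, and place $P$ on each of its lines. By Lemma~\ref{piece}(a) and K\"onig's edge-colouring theorem, the free arcs of $P$ form four matchings. In each direction of $G$, assign four consecutive terms of the above sequence to these matchings, using disjoint sets of terms for different directions. This is possible since $4j\le2k$. The free arcs at any vertex of $G$ then have distinct patchworks, and the two arcs bounding a fan have patchworks on different factors.

In each direction, the free arcs assigned to $X_i$ come from a single matching of $K_n$, so together they form a bipartite subgraph of $G$. Fix a $2$-colouring of it. In the layer $\{v\}\times Y$, use the frame on $X_i$ or its reverse according to the colour of $v$, always with the same signs. Write $A_v(F)$ and $B_v(F)$ for the resulting matchings. If a free arc $v\to w$ has patchwork $F$, then $B_v(F)$ and $A_w(F)$ consist of the same edges.

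We claim that for each $v$ the $2k$ patchworks can be arranged as in Lemma~\ref{ring} so that, for every fan at $v$, the patchwork $F$ of its outgoing arc is immediately followed by the patchwork $F^*$ of its incoming arc. Regard each such pair, and each remaining patchwork, as a unit. There are $m\ge2k-2j\ge6$ units. Each factor has only two patchworks, so each unit has at least $m-2\ge m/2$ permitted successors, and at least as many permitted predecessors. By Ghouila-Houri's theorem~\cite{GH}, a digraph of order $m$ with all in- and out-valencies at least $m/2$ has a Hamilton cycle. This proves the claim.

Embed $\{v\}\times Y$ by means of this sequence, and for each fan at $v$ delete the faces in $B_v(F)\times A_v(F^*)$. On each layer $G\times\{y\}$ place the triangles of $G$, reversed if $y$ has sign $-$. For every free arc $v\to w$, with patchwork $F$, and every copy $y^+y^-$ in $Y$ of an edge of $B_v(F)$, add the face
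$$\bigl((v,y^+),\,(w,y^+),\,(w,y^-),\,(v,y^-)\bigr).$$
Every arc of $G\square Y=H(d,n)$ is now used once. At $(v,y)$, each deleted corner has been replaced with a path through the corresponding fan, so there is still only one sheet. This is the required map.
\end{proof}

Some smaller dimensions also follow from Lemma~\ref{ring}. The case $j=0$ above needs only $k\ge2$. For $n=4$ we obtain every even $d$, since the translates of the last two faces in~(\ref{h24}) form a patchwork.

\section{Minimality of extremal Hamming maps}

As in the classification of regular embeddings by Jones and Kwon~\cite{JK}, we obtain necessary conditions on a map of $H(d,n)$ by restricting it to a single line.

\begin{lemma}\label{lower}
If $d\ge2$ and $n\ge3$ then every map of $H(d,n)$ has Euler genus at least $\eps(d,n)$, with equality if and only if it is extremal.
\end{lemma}

\begin{proof}
Every triangle lies in a line $L$. At a vertex of $L$, the $n-1$ edges of $L$ form a proper subset of the sheet, so there are at most $n-2$ corners between them. Hence $L$ contains at most $t$ triangular faces, and their total number $T$ is at most $dn^{d-1}t$.

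There are $E=dn^d(n-1)/2$ edges, and all other faces have length at least $4$. The number of faces is therefore at most $T+(2E-3T)/4$, and the Euler genus is at least
$$2-n^d+\frac{2E-T}4\ \ge\ 2-n^d+\frac{dn^{d-1}}4\bigl(n(n-1)-t\bigr)\ =\ \eps(d,n).$$
Equality throughout is the definition of an extremal map.
\end{proof}

\begin{lemma}\label{unique}
Every extremal map of $H(2,4)$ is isomorphic to~{\rm(\ref{h24})}.
\end{lemma}

\begin{proof}
In each line the two triangular faces are distinct triangles with a common edge $ab$. Call the other two vertices $q,r$, and the edge between them, \emph{special} in that line. A quadrilateral face within the line could only be $(q,a,r,b)$, which would close a sheet of length $3$ at $a$. Thus all quadrilaterals have the form $e\times f$, and the fans at each vertex alternate between its two lines. A vertex is therefore special in both of its lines or in neither. At a special vertex, each fan of one line is next to both fans of the other.

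The special edges form two $4$-cycles or one $8$-cycle. In the first case, a face with a corner between a special and a non-special edge would contain an edge $ab$, which already lies on two triangles. So they form an $8$-cycle, and we can label the vertices so that $xy$ is special when $y-x\in\{0,1\}$.

This determines the triangles, and also the eight faces having a corner between two special edges; the latter are the translates of the first two quadrilaterals in~(\ref{h24}). Every remaining side changes a coordinate by $2$, so the last four faces are determined as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{lower} and~\ref{unique} we have $\gamma(H(2,4))=3$, and every embedding of $H(2,4)$ of Euler genus at most $6$ is a 2-cell embedding isomorphic to~(\ref{h24}). Hence $\tilde\gamma(H(2,4))=7$. In all other cases the bound in Lemma~\ref{lower} is attained, by Corollary~\ref{zerotwo} and Lemma~\ref{tubes} for parts~(1) and~(2), and by Lemma~\ref{large} for part~(3).
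\end{proof}

There is no extremal map when $n$ is odd. Indeed $t$ is then odd, so the number $n^{d-1}(n(n-1)-3t)$ of sides in a given direction which are not on triangles is odd, whereas every $4$-cycle has an even number of edges in each direction. However, the construction in Lemma~\ref{ring} can still be imitated with a small loss.

\begin{proof}[Proof of Theorem~\ref{all}]
By Lemma~\ref{lower} it is sufficient to bound the genus from above. All implied constants below are absolute.

By the Map Colour Theorem~\cite{R74}, $K_{n+1}$ has an oriented map whose face lengths exceed $3$ by at most $5$ in total. Choose a vertex $z$, and label its neighbours $0,\ldots,n-1$ in cyclic order. Let $R_v$ be the linear order of the other edges at $v$ obtained by cutting its rotation at $z$, reversed if $v$ is odd. For all but $O(1)$ values of $v<n-1$, the vertices $z,v,v+1$ bound a triangular face. For a suitable direction of the labelling, the edge $v(v+1)$ is then \emph{last} in both $R_v$ and $R_{v+1}$ if $v$ is even, and \emph{first} in both if $v$ is odd.

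At a vertex $x$ of $H(d,n)$ take the rotation $(R_{x_1},\ldots,R_{x_d})$, reversed if $\sum x_i$ is odd. Every triangular face avoiding $z$ gives a face in every line, so each line has $t-O(1)$ triangular faces. Moreover $e\times f$ is a face whenever $e$ is one of these last edges in direction $i$ and $f$ is one of these first edges in direction $i+1$ (mod $d$). These faces use all but $O(dn^{d-1})$ of the sides. The count in Lemma~\ref{lower} now shows that this orientable map has Euler genus $\eps(d,n)+O(dn^{d-1})$.
\end{proof}

\end{document}
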